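# The conormal problem for higher-order elliptic and parabolic systems on Reifenberg flat domains, with sharp dependence on p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Kim proved $W^m_p$ solvability of the conormal problem for elliptic systems with variably partially BMO coefficients on Reifenberg flat domains. They left the parabolic problem open, and their proof needs a flatness constant that is exponentially small in $p$. We solve the parabolic problem. In both the elliptic and the parabolic case, we show that flatness $c/p$ and interior oscillation $e^{-Cp}$ suffice as $p\to\infty$. Examples show that both rates are optimal. We also treat weights, mixed norms, and coefficients measurable in time.

## 1. Introduction

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be open, possibly unbounded. For a $\mathbb C^n$-valued function $u$, let $\nabla^ju$ be the symmetric tensor of its spatial derivatives of order $j$. The coefficients $a_{ij}(t,x)$, $0\le i,j\le m$, are measurable linear maps from $j$-tensors to $i$-tensors. The leading coefficient $a=a_{mm}$ satisfies
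$$\operatorname{Re}\langle a\xi,\xi\rangle\ge\delta|\xi|^2,\qquad |a|\le\delta^{-1},\tag{1.1}$$
and the others are bounded by $K$. The parabolic conormal problem is
$$\int_{\mathbb R\times\Omega}\Big(-\langle u,\varphi_t\rangle+\sum_{i,j\le m}\langle a_{ij}\nabla^ju,\nabla^i\varphi\rangle+\lambda\langle u,\varphi\rangle\Big)=\sum_{j\le m}\int_{\mathbb R\times\Omega}\langle f_j,\nabla^j\varphi\rangle\tag{1.2}$$
for all $\varphi\in C_0^\infty(\mathbb R^{d+1})$. The elliptic problem is obtained by deleting $t$. By the density result in §2, one may equivalently use Sobolev test functions.

Let $Q_r(t,x)=(t-r^{2m},t+r^{2m})\times B_r(x)$. These cylinders are the balls of a metric, and $sQ$ denotes the concentric dilate of $Q$.

**Hypothesis $\mathrm H(\theta,\gamma,R_0)$.** For each $Q=Q_r(t_0,x_0)$ with $r\le R_0$, the following hold for some unit vector $e$ and some measurable function $\bar a$ of one variable satisfying (1.1). Both may depend on $Q$.

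**(I)** If $B_r(x_0)\subset\Omega$, then $\int_Q|a-\bar a(x\cdot e)|\le\gamma|Q|$.

**(B)** If $x_0\in\partial\Omega$, then $\int_{Q\cap(\mathbb R\times\Omega)}|a-\bar a(x\cdot e)|\le\theta|Q|$ and
$$B_r(x_0)\cap\{(x-x_0)\cdot e>\theta r\}\subset B_r(x_0)\cap\Omega\subset\{(x-x_0)\cdot e>-\theta r\}.$$

### Previous results

Byun and Wang [BW1, BW2] treated second-order equations whose coefficients have small BMO norm in all variables. Dong and Kim [DK2] proved elliptic solvability for all $m,n$ under $\mathrm H(\gamma,\gamma,R_0)$, with an unspecified $\gamma=\gamma(d,m,n,\delta,p)$. Their level-set argument gives at best $\gamma=e^{-Cp}$. They describe the parabolic problem as out of reach of their method, although its Dirichlet analogue is solved in [DK1].

There are two later parabolic results for coefficients measurable in $t$ with small oscillation in **all** spatial variables. Dong and Zhang [DZ] treat every $m$ on $C^{m-1,1}$ domains. Dong, Jung and Kim [DJK] treat $m=1$ on Reifenberg flat domains, with weights and mixed norms.

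A sharp relation between $p$ and the boundary was found by Balci, Byun, Diening and Lee [BBDL]. It concerns second-order elliptic Dirichlet problems, with possibly degenerate coefficients of small logarithmic BMO norm, on **Lipschitz** domains with Lipschitz constant $c/p$. Their proof flattens the boundary by a bi-Lipschitz map. I know of no such result for Reifenberg flat domains.

### New results

Put $p^*=\max(p,p')$, where $p'=p/(p-1)$.

**Theorem 1.** There is $c=c(d,m,n,\delta)>0$ with the following property. Let $1<p<\infty$ and assume $\mathrm H(\theta,\gamma,R_0)$ with
$$\theta\le c/p^*,\qquad \gamma\le e^{-p^*/c}.$$
Then for $\lambda>\lambda_0(d,m,n,\delta,p,K,R_0)\ge0$ and $f_j\in L^p(\mathbb R\times\Omega)$, problem (1.2) has a unique solution $u\in L^p(\mathbb R;W^m_p(\Omega))$, and
$$\sum_{j\le m}\lambda^{1-\frac j{2m}}\|\nabla^ju\|_p\le C(d,m,n,\delta,p)\sum_{j\le m}\lambda^{\frac j{2m}}\|f_j\|_p.\tag{1.3}$$
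For time-independent coefficients, the same holds for the elliptic problem in $W^m_p(\Omega)$.

**Theorem 2 (sharpness).** Let $m=n=1$, $d\ge2$, and let $p$ be large. In each of the cases

- (a) $\theta=10/p$, $\gamma=0$,
- (b) $\theta=0$, $\gamma=e^{-p/5}$,

there are a domain and real symmetric time-independent coefficients satisfying $\mathrm H(\theta,\gamma,1)$, with $\delta$ independent of $p$, for which elliptic and parabolic $L^p$ solvability fail for every $\lambda>0$.

By duality, elliptic solvability also fails at $p'$.

**Theorem 3.** In (I) and (B) allow, cylinder by cylinder, a function $\bar a(t)$ in place of $\bar a(x\cdot e)$. Let $1<p,s<\infty$, and let $w_1\in A_p(\mathbb R^d)$ and $w_2\in A_s(\mathbb R)$ have characteristics at most $K_0$. If $\theta,\gamma\le\varepsilon_0(d,m,n,\delta,p,s,K_0)$, the conclusions of Theorem 1 hold in $L^s(\mathbb R,w_2;L^p(\Omega,w_1))$, and in $L^p(\Omega,w_1)$ in the elliptic case. The constants also depend on $s$ and $K_0$.

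Theorem 3 extends the spatial estimates of [DJK] to systems of every order and to a larger coefficient class. Its $\varepsilon_0$ is not explicit, and we do not estimate half-time derivatives.

### Method and credits

We compare $u$ with a half-space solution in a *negative norm*. By duality the time derivative falls on a regular adjoint solution, which removes the obstruction noted in [DK2]. The comparison error is then an $L^1$ quantity, which we show is linear in $\theta$. An iteration that follows only tangential derivatives loses a factor $1+C\theta$ per scale.

The reflection of test functions and the flux $\Theta$ come from [DK1, DK2]. Dong and S. Kim [DKs] used a weak excess, in $L^q$ with $q<1$, to obtain errors linear in the $L^1$ oscillation. The real-variable arguments follow [CP, AM, S1, S2, AuM]. Example (a) is the classical corner, also used in [BBDL]. Example (b) adapts the idea of iterated laminates; compare [F].

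## 2. Preliminaries

Through §6, $C$ depends only on $d,m,n,\delta$. We assume $0<\gamma\le\theta\le\theta_0$, where $\theta_0$ is small and depends on the same quantities. Put $\nu=d+2m$.

We identify a spatial set $G$ with $\mathbb R\times G$. Functions on $\Omega$ are extended by zero after differentiation. Write $(g)_Q$ for the average of $g$ and $[g]_{s,Q}=(|g|^s)_Q^{1/s}$. Set
$$\mathcal B(u,\varphi)=\int_{\mathbb R\times\Omega}\big(-\langle u,\varphi_t\rangle+\langle a\nabla^mu,\nabla^m\varphi\rangle\big).$$
A *null solution in $Q$* is a function with $\nabla^ju\in L^2(Q\cap\Omega)$ for $j\le m$ and $\mathcal B(u,\varphi)=0$ for all $\varphi\in C_0^\infty(Q)$. Polynomials always depend on $x$ alone. Those of degree $<m$ are null solutions.

**Lemma 1.** Let $x\in\overline\Omega$, $2^{m+1}r\le R_0$ and $1\le s<\infty$. The constants and polynomials below do not depend on $s$.

(a) $\Omega\cap B_r(x)$ contains a ball of radius $r/4$.

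(b) For each Sobolev function $g$ there is a polynomial $\pi$ of degree $<m$ with
$$\sum_{j<m}r^{j-m}\|\nabla^j(g-\pi)\|_{L^s(\Omega\cap B_r(x))}\le C\|\nabla^mg\|_{L^s(\Omega\cap B_{2^mr}(x))}.$$

(c) If $Q=Q_r(t,x)$ and $u$ is a null solution in $2^mQ$, there is such a polynomial with
$$\sum_{j<m}r^{j-m}[\nabla^j(u-\pi)]_{s,Q}\le C[\nabla^mu]_{s,2^mQ}.$$

(d) For $z\in\partial\Omega$ and $\sigma\le R\le R_0$, the set $\partial\Omega\cap B_R(z)$ is covered by $C(R/\sigma)^{d-1/2}$ balls of radius $\sigma$.

*Proof.* If $B_r(x)\subset\Omega$, put $D(x,r)=B_r(x)$. Otherwise choose $z\in\partial\Omega\cap B_r(x)$, take $e$ from (B) at $z$ and radius $2r$, and put
$$D(x,r)=B_r(x)\cap\{(y-z)\cdot e>2\theta r\}.$$
This is a convex subset of $\Omega$. It contains a ball of radius $r/4$ because $(x-z)\cdot e\ge-2\theta r$. This proves (a).

Also $|\Omega\cap B_r(x)\setminus D(x,r)|\le C\theta r^d$. Hence $|D(x,r)\cap D(y,r/2)|\ge r^d/C$ whenever $y\in\Omega$ and $B_{r/2}(y)\subset B_r(x)$. Apply the Poincaré inequality for convex sets along the chain $D(x,2r),D(y,r),D(y,r/2),\dots$. For a.e. $y\in\Omega\cap B_r(x)$, with $r_i=2^{-i}r$, we obtain
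$$|g(y)-(g)_{D(x,2r)}|\le Cr^{1-d}\int_{B_{2r}(x)}|\nabla g|+C\sum_{i\ge0}r_i^{1-d}\int_{B_{r_i}(y)}|\nabla g|.\tag{2.1}$$
Young's inequality gives (b) for $m=1$, uniformly in $s$. The mean may be replaced by $\int g\zeta$, where $\zeta$ is a standard bump of integral one on the ball in (a). Choose $\pi$ with $\int\zeta\,\partial^\alpha(g-\pi)=0$ for $|\alpha|<m$ and iterate. This proves (b).

For (c), test the equation with $\eta(t)\partial^\alpha\zeta(x)$. It follows that the oscillation in time of $\int\zeta\,\partial^\alpha u\,dx$ is at most $Cr^{m-|\alpha|}[\nabla^mu]_{1,Q}$. Now apply (b) at each time.

For (d), fix a small $\tau=\tau(d)\ge\theta_0$. Flatness covers $\partial\Omega\cap B_R(z)$ by $C_d\tau^{1-d}\le\tau^{1/2-d}$ balls of radius $\tau R$ centered on $\partial\Omega$. Iterate. ∎

We record three consequences.

*Interpolation.* If $R_0\ge2^{m+1}$, summing (b) over unit balls gives
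$$\|g\|_{W^m_2(\Omega)}\le C(\|g\|_2+\|\nabla^mg\|_2).\tag{2.2}$$

*Density.* Glue the polynomials in (b) by a smooth partition of unity at scale $h$. The resulting $g_h\in C^\infty(\mathbb R^d)$ satisfy $\|\nabla^j(g-g_h)\|_{L^s(\Omega)}\le Ch^{m-j}\|\nabla^mg\|_s$ for $j\le m$. Thus $g_h\to g$ weakly in $W^m_s(\Omega)$ for $1<s<\infty$, and restrictions of $C_0^\infty(\mathbb R^d)$ functions are dense. The same proof works with $A_s$ weights, since the right side of (2.1) is at most $Cr\mathcal M(1_{B_{2r}(x)}|\nabla g|)(y)$, where $\mathcal M$ is the maximal operator. We may therefore use Sobolev test functions.

*Energy inequality.* Suppose $\mathcal B(z,\varphi)=\sum_j\int\langle f_j,\nabla^j\varphi\rangle$ in $Q_2$. Testing with a cutoff times $z$, with the usual time regularization, gives
$$[\nabla^mz]_{2,Q_1}\le C\sum_{j<m}[\nabla^jz]_{2,Q_2}+C\sum_{j\le m}[f_j]_{2,Q_2}.\tag{2.3}$$

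We also use two standard tools.

*Iteration lemma.* Suppose a bounded function $\omega\ge0$ satisfies $\omega(s)\le\frac12\omega(s')+A(s'-s)^{-L}$ for all $s<s'$ in an interval. Then $\omega(s)\le C_LA(s'-s)^{-L}$.

*Stopping families.* Let $0\le G\in L^1(\mathbb R^{d+1})$, $\mu>0$, and $E\subset\{G>\mu\}$. At a.e. point of $E$ take the largest centered cylinder on which $G$ has average $\mu$. Vitali's lemma selects disjoint cylinders $Q^i$ such that the $5Q^i$ cover $E$ up to a null set, $(G)_{Q^i}=\mu$, and $(G)_{sQ^i}\le\mu$ for $s\ge1$.

## 3. The flat model

Let $H$ be $\mathbb R^d$ or $\{x_1>0\}$, and let $\bar a=\bar a(x_1)$ satisfy (1.1). Let $\bar{\mathcal B}$ be the form $\mathcal B$ for the pair $(H,\bar a)$. We call its null solutions *model solutions*. Write $\nabla'$ for the gradient in $x'=(x_2,\dots,x_d)$.

**Lemma 2.** There is $k=k(d,m)$ with the following property. Let $X\in\mathbb R\times\overline H$, let $g$ be smooth, and suppose $\bar{\mathcal B}(v,\varphi)=\int_H\langle g,\varphi\rangle$ in $Q_2(X)$. Then all derivatives of $v$ in $(t,x')$ are locally in $L^2_tW^m_2$ up to $\partial H$, and
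$$\sup_{Q_1(X)\cap H}\Big(|v_t|+\sum_{j\le m}|\nabla^jv|\Big)\le C\big(\|v\|_{L^2(Q_2(X)\cap H)}+\|g\|_{C^k}\big).\tag{3.1}$$
If $g=0$ and $X\in\mathbb R\times\partial H$, then in $Q_1(X)\cap H$,
$$|\nabla^mv|\le C|\nabla^{m-1}\nabla'v|+Cx_1^{1/2}\|v\|_{L^2(Q_2(X)\cap H)}.\tag{3.2}$$

*Proof.* Mollification in $(t,x')$ commutes with the problem, so assume that $v$ is smooth in these variables. Write $\|\cdot\|_{(s)}$ for the $L^2(Q_s(X)\cap H)$ norm. The energy inequality, interpolation on convex sets, and the iteration lemma give
$$\sum_{j\le m}\|\nabla^jv\|_{(s)}\le C(s'-s)^{-C}(\|v\|_{(s')}+\|g\|_{(s')}),\qquad1\le s<s'<2.$$
This also applies to derivatives of $v$ in $(t,x')$. Test with $\zeta^2v_t$, for a cutoff $\zeta$, and apply this inequality to $v$ and $v_t$. We get
$$\|v_t\|_{(s)}^2\le C(s'-s)^{-C}(\|v\|_{(s')}+\|g\|_{(s')})(\|v_t\|_{(s')}+\|g_t\|_{(s')}).$$
The iteration lemma now bounds $v_t$ in terms of $v,g,g_t$. By induction, every $(t,x')$-derivative of $\nabla^jv$, $j\le m$, is controlled in $L^2(Q_{7/4}(X)\cap H)$.

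By Sobolev embedding in $(t,x')$, these functions are controlled in $L^2(dx_1)$ on each segment $\{|x_1-X_1|<1\}\cap H$ meeting $Q_1(X)$. One-dimensional embedding then bounds $v_t$ and every $\partial^\alpha v$ with $|\alpha|\le m$ and $\alpha_1<m$.

Let $\Theta$ be the component of $\bar a\nabla^mv$ that is paired with $\partial_1^m\varphi$. Then
$$\Theta=A\,\partial_1^mv+O(|\nabla^{m-1}\nabla'v|),\qquad\operatorname{Re}\langle A\xi,\xi\rangle\ge\delta|\xi|^2.$$
For fixed $(t,x')$, the weak formulation gives
$$\partial_1^m(1_H\Theta)=\sum_{j<m}\partial_1^j(1_HF_j)\quad\text{on }\{|x_1-X_1|<1\},$$
with $F_j$ controlled in $L^2(dx_1)$. Thus $1_H\Theta$ is a sum of repeated primitives of the $1_HF_j$ and a polynomial in $x_1$ of degree $<m$. The $L^2$ bound on $\Theta$ controls that polynomial, which proves (3.1).

If $X_1=0$ and $H$ is the half-space, take the primitives from $0$. The polynomial then vanishes for $x_1<0$, hence identically. So $|\Theta|\le Cx_1^{1/2}\sum_j\|F_j\|_{L^2(dx_1)}$, which proves (3.2). ∎

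For $Q=Q_r(t_0,x_0)$ define the negative norm
$$\|F\|_{*,Q}=\sup\Big\{\Big|\int F(t_0+r^{2m}t,x_0+rx)\,\varphi(t,x)\Big|:\ \varphi\in C_0^\infty(Q_1(0)),\ \|\varphi\|_{C^{k+1}}\le1\Big\}.$$
Put $L=\nu+2m(k+1)$. If $Q'\subset Q$ has radius $r'$, then
$$\|F\|_{*,Q}\le C[F]_{1,Q},\qquad\|F\|_{*,Q'}\le C(r/r')^L\|F\|_{*,Q}.\tag{3.3}$$
For $Q$ as in Lemma 1(c) and a polynomial $P$ of degree $<m$, Lemma 1(a) and equivalence of norms give
$$\sum_jr^j\sup_Q|\nabla^jP|\le C\|1_\Omega P\|_{*,Q}.\tag{3.4}$$

**Lemma 3.** If $v$ is a model solution in a cylinder $Q_2$ with arbitrary center, then
$$\sup_{Q_1\cap H}\Big(|v_t|+\sum_{j\le m}|\nabla^jv|\Big)\le C\|1_Hv\|_{*,Q_2}.$$

*Proof.* Let $\varrho(Y)$ be the parabolic distance from $Y$ to the complement of $Q_{7/4}$. Let $M=\sup_{Q_{7/4}\cap H}\varrho^L|v|$, which is finite by Lemma 2.

Fix $Y$ and write $\varrho=\varrho(Y)$. By Lemma 2 in $Q_{\varrho/2}(Y)$, the oscillation of $v$ on $Q_{\tau\varrho}(Y)\cap H$ is at most $C\tau\varrho^{-L}M$ for $\tau\le1/4$. Averaging against a bump supported in this set gives
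$$\varrho^L|v(Y)|\le C\tau^{-L}\|1_Hv\|_{*,Q_2}+C\tau M.$$
Choose $\tau$ small to bound $M$, and apply Lemma 2 once more. ∎

## 4. Approximation

Fix $\Lambda=20\cdot2^m$. In this section cylinders are centered at the origin unless a center is shown. Assume $\Lambda\le R_0$, let $u$ be a null solution in $Q_\Lambda$, and put $N=[\nabla^mu]_{2,Q_\Lambda}$. We consider two cases.

- *Boundary case:* $0\in\partial\Omega$. Take $e,\bar a$ from (B) for $Q_\Lambda$. Put $H=\{x\cdot e>\theta\Lambda\}$ and $\varepsilon=\theta$.
- *Interior case:* $B_\Lambda\subset\Omega$. Take $e,\bar a$ from (I). Put $H=\mathbb R^d$ and $\varepsilon=\gamma$.

We use §3 in coordinates $y$ adapted to $e$ and $H$, so that $\nabla'=(I-e\otimes e)\nabla$. The set $S=(\Omega\setminus H)\cap B_\Lambda$ lies in a slab of width $2\theta\Lambda$, and is empty in the interior case.

Let $\pi$ be the polynomial of Lemma 1(c) for $Q_{10}$. Put $u_0=u-\pi$ and
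$$\mathcal E=\int_{Q_{10}\cap H}|a-\bar a||\nabla^mu|+\sum_{j\le m}\int_{Q_{10}\cap S}|\nabla^ju_0|.$$
Hölder's inequality and Lemma 1(c) give
$$\mathcal E\le C\varepsilon^{1-1/s}[\nabla^mu]_{s,Q_{\Lambda/2}},\qquad s\ge2,\tag{4.1}$$
with $C$ **independent of $s$**. In particular $\mathcal E\le C\varepsilon^{1/2}N$.

**Lemma 4.** There are $b=b(d,m)>0$ and a model solution $v$ in $Q_4$ such that
$$|v_t|+\sum_{j\le m}|\nabla^jv|\le CN\quad\text{in }Q_4\cap H,\tag{4.2}$$
$$\|1_H(u_0-v)\|_{*,Q_4}+\|1_H\nabla'(u_0-v)\|_{*,Q_4}\le C\mathcal E,\tag{4.3}$$
$$[\nabla^mu-1_H\nabla^mv]_{2,Q_1}\le C\varepsilon^bN.\tag{4.4}$$

*Proof. Step 1: the equation in $H$.* Extend functions from $H=\{y_1>0\}$ by
$$\mathcal R\varphi(y_1,y')=\sum_{i=1}^mc_i\varphi(-y_1/i,y')\quad(y_1<0),\qquad\sum_ic_i(-1/i)^j=1\quad(0\le j<m).$$
This preserves $W^m_\infty$ and commutes with $\partial_t$. In the interior case let $\mathcal R$ be the identity.

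For $\varphi\in C_0^\infty(Q_9)$, the restriction of $\mathcal R\varphi$ to $\Omega\cap B_\Lambda$ is an admissible test function supported in $Q_{10}$. Subtract $\mathcal B(u_0,\mathcal R\varphi)=0$ from $\bar{\mathcal B}(u_0,\varphi)$, and change variables in the integrals over $S$. This gives
$$\bar{\mathcal B}(u_0,\varphi)=\int_H\big(\langle f,\nabla^m\varphi\rangle+\langle h,\varphi_t\rangle\big),\qquad\|f\|_1+\|h\|_1\le C\mathcal E,$$
where $f,h\in L^2$ vanish outside $Q_9$.

*Step 2: duality.* Denote mollification in time at a small scale $\sigma$ by a superscript. The identity above holds in $Q_8$ for $u_0^\sigma,f^\sigma,h^\sigma$. Put $t_*=20^{2m}$. Let $w^\sigma$ be the energy solution on $(-t_*,t_*)\times H$, with zero initial value, of
$$\bar{\mathcal B}(w^\sigma,\varphi)=\int_H\big(\langle f^\sigma,\nabla^m\varphi\rangle-\langle\partial_th^\sigma,\varphi\rangle\big).$$

For $g\in C_0^\infty(Q_8)$, let $\psi$ solve the backward adjoint conormal problem with right side $g$ and $\psi(t_*)=0$. The energy estimate and Lemma 2 give $|\nabla^m\psi|+|\psi_t|\le C\|g\|_{C^k}$ in $Q_{10}\cap H$. Hence
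$$\Big|\int_H\langle w^\sigma,g\rangle\Big|=\Big|\int_H\big(\langle f^\sigma,\nabla^m\psi\rangle+\langle h^\sigma,\psi_t\rangle\big)\Big|\le C\mathcal E\|g\|_{C^k}.$$
Applying this also to tangential derivatives of $g$, we obtain
$$\|1_Hw^\sigma\|_{*,Q_8}+\|1_H\nabla'w^\sigma\|_{*,Q_8}\le C\mathcal E.$$

Now $v^\sigma=u_0^\sigma-w^\sigma$ is a model solution in $Q_8$ whose negative norm is at most $CN$. By Lemma 3 it satisfies (4.2). A weak limit $v$, along a sequence $\sigma\to0$, satisfies (4.2) and (4.3).

*Step 3: strong approximation.* Put $z=u_0-\mathcal Rv$ in $Q_3\cap\Omega$. The extension $\mathcal Rv$ obeys the bounds (4.2) on the convex set $Q_3\cap\{y_1>-2\theta\Lambda\}$, or on $Q_3$ in the interior case. Therefore
$$\|1_\Omega z\|_{*,Q_3}\le C\varepsilon^{1/2}N.$$

Let $Q=Q_\tau(Y)$, where $Y\in Q_2\cap\Omega$ and $\tau\le2^{-m}$. Lemma 1(c) for $u_0$ and Taylor's formula for $\mathcal Rv$ give a polynomial $P$ of degree $<m$ with
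$$\sum_{j<m}\tau^{j-m}[\nabla^j(z-P)]_{2,Q}\le C\big([\nabla^mu]_{2,2^mQ}+N\big).$$
Estimating $P$ by (3.4) and (3.3), we find
$$\sum_{j<m}[\nabla^jz]_{2,Q}\le C\tau\big([\nabla^mu]_{2,2^mQ}+N\big)+C\tau^{-L-m}\varepsilon^{1/2}N.$$
Square and sum over a cover with bounded overlap. With $\tau=\varepsilon^b$ and $b=1/(2L+2m+2)$, this yields
$$\sum_{j<m}[\nabla^jz]_{2,Q_2}\le C\varepsilon^bN.$$

Finally, for $\varphi\in C_0^\infty(Q_2)$,
$$\mathcal B(z,\varphi)=\int_H\langle(\bar a-a)\nabla^mv,\nabla^m\varphi\rangle-\int_S\big(\langle\partial_t\mathcal Rv,\varphi\rangle+\langle a\nabla^m\mathcal Rv,\nabla^m\varphi\rangle\big).$$
By (4.2) these data have $L^2(Q_2)$ norm at most $C\varepsilon^{1/2}N$. So (2.3) gives $[\nabla^mz]_{2,Q_1}\le C\varepsilon^bN$. Since $\nabla^mu-1_H\nabla^mv=\nabla^mz+1_S\nabla^m\mathcal Rv$, (4.4) follows. ∎

## 5. Integrability up to a logarithmic exponent

**Lemma 5.** There is $c_1=c_1(d,m,n,\delta)>0$ with the following property. Let $u$ be a null solution in a cylinder $2Q$ of radius at most $R_0$. Put $\varepsilon=\theta$; if $2Q\subset\mathbb R\times\Omega$, one may take $\varepsilon=\gamma$. Then
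$$[\nabla^mu]_{s,Q}\le C[\nabla^mu]_{2,2Q},\qquad2\le s\le c_1\log(1/\varepsilon),$$
with $C$ independent of $s$ and $\varepsilon$.

*Proof.* Scale so that $Q=Q_1$. Put $G=1_{Q_2}|\nabla^mu|^2$ and $\Lambda_1=3\Lambda^2$. On every cylinder $Q'$ with $\Lambda_1Q'\subset Q_2$ there are $V,W\ge0$ with
$$G\le V+W,\qquad V\le C_0(G)_{\Lambda_1Q'},\qquad(W)_{Q'}\le C\varepsilon^{2b}(G)_{\Lambda_1Q'}.\tag{5.1}$$
This is trivial if $Q'$ misses $\Omega$. If $\Lambda Q'\subset\mathbb R\times\Omega$, it follows from the interior case of Lemma 4. Otherwise, with $r$ the radius of $Q'$, there is a boundary point $Z$ such that $Q'\subset Q_{2\Lambda r}(Z)$ and $Q_{2\Lambda^2r}(Z)\subset\Lambda_1Q'$. Then the boundary case applies.

Put $\Gamma=\max(4C_0,2^\nu)$, $r_l=1+2^{-l}$, $\mu_l=C_1\Gamma^l\int G$, and
$$I_l=\int_{Q_{r_l}\cap\{G>\mu_l\}}G.$$
Take a stopping family at level $2\mu_l$ for the set $Q_{r_{l+1}}\cap\{G>\mu_{l+1}\}$. Since $2\mu_l|Q^i|\le\int G$, a large fixed $C_1$ ensures $5\Lambda_1Q^i\subset Q_{r_l}$.

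Apply (5.1) on $5Q^i$. There $V\le\mu_{l+1}/2$, so $G\le2W$ wherever $G>\mu_{l+1}$. Also $\mu_l|Q^i|\le\int_{Q^i\cap\{G>\mu_l\}}G$. Consequently
$$I_{l+1}\le C\varepsilon^{2b}\sum_i\mu_l|Q^i|\le C_2\varepsilon^{2b}I_l.$$

Let $\sigma=s/2$. For small $c_1$ and $\theta_0$ we have $C_2\varepsilon^{2b}\Gamma^\sigma\le1/2$. Thus
$$\int_{Q_1}G^\sigma\le\mu_0^{\sigma-1}\int G+\sum_{l\ge0}\mu_{l+1}^{\sigma-1}I_l\le3(\Gamma\mu_0)^{\sigma-1}\int G.$$
Taking $\sigma$-th roots proves the lemma. ∎

Now take $s=c_1\log(1/\theta)$ in (4.1). Since $\theta^{-1/s}=e^{1/c_1}$, in the boundary case we obtain the linear bound
$$\mathcal E\le C\theta N.\tag{5.2}$$

## 6. The sharp boundary growth rate

**Proposition 6.** Let $Z\in\mathbb R\times\partial\Omega$, and let $u$ be a null solution in $Q_R(Z)$ with $R\le R_0$. Then
$$[\nabla^mu]_{2,Q_r(Z)}\le C(R/r)^{C\theta}[\nabla^mu]_{2,Q_R(Z)},\qquad0<r\le R.$$

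*Proof.* Take $Z=0$. Let $\rho\le1/(2\Lambda)$ be chosen below and put $r_l=\rho^lR/\Lambda$. Let $e_l$ be the direction in (B) for $Q_{\Lambda r_l}$, and put $\Pi_l=I-e_l\otimes e_l$. Comparing the inclusions in (B) at consecutive scales gives
$$|e_{l+1}-e_l|\le4\theta/\rho.\tag{6.1}$$

We construct polynomials $P_l$ of degree $<m$ that approximate the tangential gradient, and follow three quantities:
$$N_l=[\nabla^mu]_{2,Q_{\Lambda r_l}},\qquad E_l=r_l^{1-m}\|1_\Omega(\Pi_l\nabla u-P_l)\|_{*,Q_{r_l}},\qquad J_l=|\nabla^{m-1}P_l|.$$
Start with $P_0=\Pi_0\nabla\pi$, where $\pi$ is the polynomial of §4 at scale $r_0$. Then $J_0=0$ and $E_0\le CN_0$.

Suppose $P_l$ is given. Replace $u$ by $r_l^{-m}u(r_l^{2m}t,r_lx)$ and rescale $P_l$ accordingly. This preserves the three quantities and makes $r_l=1$. Take $\pi,u_0,H,S,v$ from §4 and put
$$\tilde P=P_l-\Pi_l\nabla\pi,\qquad z=\Pi_l\nabla v-\tilde P,\qquad M=E_l+\theta N_l.$$
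Note that $\Pi_l\nabla u-P_l=\Pi_l\nabla u_0-\tilde P$ and $|\nabla^{m-1}\tilde P|=J_l$. By (3.4), $|\tilde P|\le C(E_l+N_l)$ on $Q_1$. Hence (4.3) and (5.2) give
$$\|1_Hz\|_{*,Q_1}\le E_l+C\mathcal E+C\theta(E_l+N_l)\le CM.$$

Each column of $z$ is a tangential derivative of $v$ minus a polynomial of degree $<m$. It is therefore a model solution, and Lemma 3 gives
$$|z_t|+\sum_{j\le m}|\nabla^jz|\le CM\quad\text{in }Q_{1/2}\cap H.\tag{6.2}$$
We may assume $2\theta\Lambda\le\rho$. Let $T$ be the Taylor polynomial of degree $m-1$ of $z(0,\cdot)$ at the point $2\theta\Lambda e_l\in H$. Its coefficients are at most $CM$, and $|z-T|\le C\rho^mM$ in $Q_\rho\cap H$. Define
$$P_{l+1}=P_l+T+(\Pi_{l+1}-\Pi_l)\nabla\pi.$$
Then $J_{l+1}\le J_l+CM$.

To estimate $E_{l+1}$, write
$$\Pi_{l+1}\nabla u-P_{l+1}=(\Pi_{l+1}-\Pi_l)\nabla u_0+(\Pi_l\nabla u_0-\tilde P-T).$$
By (6.1), the first term has $L^1(Q_1\cap\Omega)$ norm at most $C_\rho\theta N_l$. The second term has $L^1(Q_1\cap S)$ norm at most $C\theta(E_l+N_l)$, by (5.2). In $H$ it equals $\Pi_l\nabla(u_0-v)+(z-T)$. Using (4.3), (5.2) and (3.3), we get
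$$E_{l+1}\le C\rho M+C_\rho\theta(E_l+N_l).$$

Finally, (6.2) gives $|\nabla^{m-1}\nabla'v|\le J_l+CM$ in $Q_{1/2}\cap H$. By (3.2), (4.2) and (4.4),
$$N_{l+1}\le C(J_l+M)+C\rho^{1/2}N_l+C_\rho\theta^bN_l.$$

Fix $\rho$ small, and then $\theta_0$ small. For some $A=A(d,m,n,\delta)\ge1$ we have shown
$$E_{l+1}\le\tfrac12E_l+A\theta N_l,\qquad J_{l+1}\le J_l+AE_l+A\theta N_l,\qquad N_{l+1}\le\tfrac12N_l+A(J_l+E_l).$$
Put $B=2A(1+2A)$ and $\Phi_l=J_l+2AE_l+B\theta N_l$. Adding the three inequalities with these weights gives
$$\Phi_{l+1}\le\Phi_l+AB\theta(J_l+E_l)\le(1+AB\theta)\Phi_l.$$
Since $\Phi_0\le CN_0$ and $N_{l+1}\le\frac12N_l+A\Phi_l$, we conclude that $N_l\le C(1+AB\theta)^lN_0$. This proves the proposition. ∎

## 7. Proof of Theorem 1

We may enlarge the parameters to $\theta=c/p^*$ and $\gamma=e^{-p^*/c}\le\theta$. Let $q=2p^*$. For small $c$, Lemma 5 and Proposition 6 give the following for null solutions at scales up to $R_0$:
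$$[\nabla^mu]_{q,Q}\le C[\nabla^mu]_{2,2Q}\quad\text{if }2Q\subset\mathbb R\times\Omega,\tag{7.1}$$
$$[\nabla^mu]_{2,Q_r(Z)}\le C(R/r)^{1/(4q)}[\nabla^mu]_{2,Q_R(Z)}\quad\text{if }Z\in\mathbb R\times\partial\Omega.\tag{7.2}$$
They also hold for the adjoint problem, which satisfies the same hypothesis after time reversal. The rest of this section uses only these estimates and §2, and works for every $p\in(q',q)$. Constants may now depend on $p$ and $q$.

**Step 1: a reverse Hölder inequality up to the boundary.** Let $u$ be a null solution in $Q_{4R}(Z)$, where $Z$ is a boundary point and $4R\le R_0$. Consider the part of $Q_R(Z)\cap\Omega$ where
$$2^{-i-1}R<\operatorname{dist}(x,\partial\Omega)\le2^{-i}R.$$
By Lemma 1(d), it is covered by $C2^{i(\nu-1/2)}$ cylinders $Q'$ of radius $2^{-i-2}R$ centered in it. On each, apply (7.1), and then (7.2) at a nearest boundary point. This gives
$$[\nabla^mu]_{q,Q'}^q\le C2^{i/4}[\nabla^mu]^q_{2,Q_{4R}(Z)}.$$
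Since $\sum_i2^{-i/2}2^{i/4}<\infty$, we get $[\nabla^mu]_{q,Q_R(Z)}\le C[\nabla^mu]_{2,Q_{4R}(Z)}$. By covering, (7.1) holds without the restriction $2Q\subset\mathbb R\times\Omega$.

**Step 2: all scales.** Assume for now that there are no lower-order terms. Scaling to $\lambda=1$ replaces $R_0$ by $\lambda^{1/(2m)}R_0$. So we may assume that $\lambda=1$ and that $R_0$ exceeds any fixed constant.

Let $u$ solve (1.2) with $f=0$ in $2Q$, and put $U=\sum_{j\le m}|\nabla^ju|$. We claim that, whatever the radius $r$ of $Q$,
$$[U]_{q,Q}\le C[U]_{1,2Q}.\tag{7.3}$$
It suffices to prove $[U]_{q,Q}\le C[U]_{2,CQ}$ when $Q$ is centered in $\mathbb R\times\Omega$ and $f=0$ in $CQ$. Indeed, covering reduces the dilation factor. Interpolating $L^2$ between $L^1$ and $L^q$ and using the iteration lemma then lowers the exponent.

For $r\le1$, the function $e^{t-t_0}u$ is a null solution, where $t_0$ is the central time. Step 1, Lemma 1(c) and (3.4) give the required bound.

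For $r\ge1$, test with $\zeta^2u$, where $\zeta$ is a cutoff at scale $r$. Each derivative of $\zeta$ is $O(1/r)$. Applying (2.2) to $\zeta u$, we find
$$\|U\|_{L^2(Q_r)}^2\le Cr^{-1}\|U\|_{L^2(Q_{2r})}^2.\tag{7.4}$$
After $\nu$ iterations, $\|U\|_{L^2(C'Q)}\le C[U]_{2,2^\nu C'Q}$ for any fixed $C'\ge1$. Cover $Q\cap\Omega$ by unit cylinders and use the case $r=1$ on each. This proves (7.3).

**Step 3: $L^p$ bounds.** By (2.2) and Lions' theorem, the problem is uniquely solvable for $p=2$. Let $\mathcal Tf=(\nabla^ju)_{j\le m}$ be its solution operator, viewed on $\mathbb R^{d+1}$ by restriction and zero extension.

Suppose $\mathcal T$ is bounded on $L^{p_0}$, where $1<p_0<p<q$. For bounded, compactly supported $f$, put
$$G=|\mathcal Tf|^{p_0},\qquad F=|f|^{p_0},\qquad\sigma=q/p_0,\qquad\ell=p/p_0.$$
On any cylinder $Q$, split $f$ into its parts inside and outside $2Q$. The $L^{p_0}$ bound and (7.3) give $G\le V+W$ on $Q$, with
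$$(W)_Q\le C(F)_{2Q},\qquad[V]_{\sigma,Q}\le C(G+F)_{2Q}.$$
Let $\Gamma>1$ and $\eta=\Gamma^{1-\sigma}$. Take a stopping family for $G+F/\eta$ at level $\mu$ that covers $\{G>\mu\}$, and use this decomposition on $5Q^i$. Where $G>\Gamma\mu$ we have $G\le2W+2V1_{\{V>\Gamma\mu/2\}}$. Hence
$$\int_{5Q^i\cap\{G>\Gamma\mu\}}G\le C\Gamma^{1-\sigma}\mu|Q^i|.\tag{7.5}$$
The stopping condition also gives
$$\sum_i\mu|Q^i|\le2\int_{\{G>\mu/4\}}G+\frac2\eta\int_{\{F>\eta\mu/4\}}F.$$
Sum (7.5), multiply by $\mu^{\ell-2}$, and integrate over $0<\mu<M$. We obtain
$$\int G\min(G,M)^{\ell-1}\le C\Gamma^{\ell-\sigma}\int G\min(G,M)^{\ell-1}+C_\Gamma\int F^\ell.$$
The left side is finite. Choose $\Gamma$ large, absorb, and let $M\to\infty$. With $p_0=2$, this shows that $\mathcal T$ is bounded on $L^p$ for $2<p<q$. Duality gives the range $q'<p<2$. Approximating the data gives existence and (1.3).

**Step 4: uniqueness.** Let $u\in L^p(\mathbb R;W^m_p)$ solve the homogeneous problem. For $g\in C_0^\infty$, let $\psi\in L^{p'}(\mathbb R;W^m_{p'})$ solve the adjoint problem with right side $g$. Mollify both functions in time with the same even kernel. By density, each mollified function is a test function for the other equation. Subtract the two identities. The time terms cancel, and in the limit $\int\langle u,g\rangle=0$. Thus $u=0$.

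**Step 5: the remaining assertions.** In the norms of (1.3), the term $a_{ij}$ has size at most $CK\lambda^{(i+j)/(2m)-1}$. For $i+j<2m$ this is small when $\lambda$ is large, so a Neumann series handles the lower-order terms.

An elliptic solution is locally a time-independent parabolic solution, so (7.3) holds for it on balls. Repeat Steps 3 and 4 and the Neumann series in $\mathbb R^d$, starting from the Lax–Milgram theorem. ∎

## 8. Proof of Theorem 2

In each case we construct a bounded, compactly supported $u\in W^1_2(\Omega)\setminus W^1_p(\Omega)$ that solves the elliptic problem with $f_1=0$ and bounded, compactly supported $f_0$.

This suffices. If $v$ were a $W^1_p$ solution, the energy of $u-v$ on $B_r$ would grow at most polynomially. For $m=1$, (7.4) holds for every $\lambda>0$, with a constant depending on $\lambda$. Iterating it forces $u=v$, a contradiction. In the parabolic case apply the same argument to $\eta(t)u(x)$, with $0\ne\eta\in C_0^\infty(\mathbb R)$.

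It is enough to take $d=2$. For $d>2$, use the product domain, extend $a$ by an identity block, and multiply $u$ by a cutoff in the additional variables.

**(a)** Take $a=I$ in the sector $0<\phi<\omega$, where $\omega=\pi(1+4/p)$. This is a Lipschitz graph domain with slope $\tan(2\pi/p)\le10/p$. Let $u$ be a radial cutoff of $r^{\pi/\omega}\cos(\pi\phi/\omega)$. It satisfies the Neumann condition. Its gradient is not in $L^p$, since $p(1-\pi/\omega)=4p/(p+4)\ge2$.

**(b)** We construct a gradient field $E$ and a divergence-free field $J$, and then choose $a$ with $aE=J$.

Let $1/h\ge10$ be an integer. Fix $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$, $|\chi'|\le2$, and $\chi=1$ on $[-1,1]$. Put
$$w(x)=\tfrac12(h-|x_1|)_+\chi(x_2),\qquad\tilde w(x)=w(x_2,x_1).$$
On the *cell* $(-4,4)^2$ define two patterns:
$$(E,J)_0=(e_1+\nabla w,\ e_1),\qquad(E,J)_1=\big(\tfrac32e_1,\ e_1+(\partial_2\tilde w,-\partial_1\tilde w)\big).$$
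Each is constant outside an *active rectangle* with sides $2h$ and $4$. Pattern 0 equals $(\frac32e_1,e_1)$ on its *core* $(-h,0)\times(-1,1)$. Pattern 1 equals $\frac32(e_1,e_1)$ on its core $(-1,1)\times(-h,0)$.

Start with pattern 0, extended by $(e_1,e_1)$ to the plane. Divide its core into squares of side $h$, the cells of generation 1, and put a rescaled pattern 1 in each. Divide their cores in the same way and insert $\frac32$ times pattern 0. Continue alternately. Generations $2l$ and $2l+1$ carry the factor $(3/2)^l$, and generation $j$ has total area $64(h/32)^j$.

Each step adds the gradient of a compactly supported Lipschitz function to $E$, or a rotated gradient of such a function to $J$. These additions are summable in $L^2$, and their potentials are summable uniformly. In the limit $E=\nabla\hat u$ and $\operatorname{div}J=0$, where $\hat u-x_1\in W^1_2\cap L^\infty$ is supported in the first cell.

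On at least half of each cell of generation $2l$ we have $E=(3/2)^le_1$. Hence
$$\nabla\hat u\notin L^p_{\rm loc}\quad\text{if}\quad(3/2)^p(h/32)^2>1.\tag{8.1}$$

Define
$$a=\frac{J\otimes J}{J\cdot E}+\frac{E^\perp\otimes E^\perp}{|E|^2}.$$
Then $aE=J$, and $a=I$ outside the first cell. The formula is unchanged when $E$ and $J$ are multiplied by a common factor. Up to such a factor, their first components lie in $[\frac12,\frac32]$ and their second components in $[-h,h]$. Thus $a$ is symmetric and satisfies (1.1) with an absolute $\delta$.

We check (I) with $\gamma=Ch$. The coefficient of pattern 0 alone is constant for $|x_1|>h$ and uniformly Lipschitz in $x_2$. On a ball of radius $r$, its mean distance from a function of $x_1$ is therefore at most $Cr\min(1,h/r)\le Ch$. Pattern 1 is the same with the variables interchanged. These bounds are scale invariant.

Given a ball $B$, take the smallest cell containing it. In $B$, the coefficient $a$ agrees with that of the cell's pattern except on the active rectangles of its children. If $B$ meets such a rectangle, its radius is at least one eighth of the child's side, because $B$ is not contained in the child. These children are disjoint and lie in $CB$. Each active rectangle fills a fraction $h/8$ of its cell. So the exceptional set has measure at most $Ch|B|$. If no cell contains $B$, the same argument compares $a$ with $I$. This proves (I).

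Choose $h$ comparable to $e^{-p/5}$ with $Ch\le e^{-p/5}$. Since $\frac12\log\frac32>\frac15$, condition (8.1) holds for large $p$. Take $\Omega=\{x_1>-10\}$, so that (B) holds with $\theta=0$ and $R_0=1$. Finally let $u=\zeta\hat u$, where $\zeta\in C_0^\infty(\Omega)$ equals one near $[-4,4]^2$. ∎

## 9. Proof of Theorem 3

We need a local estimate for time-dependent flat models. It is a local counterpart of the $L^p$ theory in [DZ]; we give a direct proof.

**Lemma 7.** Let $\bar a=\bar a(t)$ and $H=\{x_1>0\}$. If $v$ is a null solution for $(H,\bar a)$ in $Q_4(0)$, then
$$\|\nabla^mv\|_{L^s(Q_1\cap H)}\le C_s\|v\|_{L^2(Q_4\cap H)}\qquad\text{for every }s<\infty.$$

*Proof.* Let $\mathcal N$ be the self-adjoint operator on $L^2(0,\infty)$ associated with the form $\int|\partial_1^my|^2$ on $W^m_2(0,\infty)$. For $\beta\ge0$, let $X^\beta$ be the domain of $(1+\mathcal N)^{\beta/(2m)}$, and let $X^{-\beta}$ be its dual. By interpolation, $X^\beta=W_2^\beta$ for $0\le\beta\le m$, and $X^\beta\subset W_2^\beta$ for $m\le\beta\le2m$.

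The normal block $A(t)$ of $\bar a$, defined as in Lemma 2, commutes with $\mathcal N$. By the spectral theorem and (1.1), the evolution operator of $\partial_t+A(t)\mathcal N$ over a bounded time $\tau$ maps $X^\beta$ to $X^{\beta+\kappa}$ with norm at most $C\tau^{-\kappa/(2m)}$, for $\kappa\ge0$.

Suppose that all $\nabla^j\partial_{x'}^\alpha v$, $j\le m$, are locally controlled in $L^\ell_tL^2_{x_1}$, uniformly in $x'$. For $\ell=2$ this follows from the energy inequality and Sobolev embedding in $x'$. Fix $x'$ and a cutoff $\zeta(t,x_1)$. Then $y=\zeta\partial_{x'}^\alpha v$ solves
$$y_t+A(t)\mathcal Ny=F,\qquad F(\varphi)=\sum_{j\le m}\int_0^\infty\langle g_j,\partial_1^j\varphi\rangle.$$
Here $g_j\in L_t^\ell L^2$. Moreover $g_m\in L^\ell_tW^1_2$, because $g_m$ contains at most $m-1$ normal derivatives of $v$.

Fix $0<\beta'<\beta<1/2$. The zero extension of a $W^1_2(0,\infty)$ function belongs to $W^\beta_2(\mathbb R)$. Hence $F\in L^\ell_tX^{\beta-m}$. Duhamel's formula and Young's inequality give
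$$y\in L^{\ell_1}_tX^{m+\beta'}\qquad\text{if }0\le\frac1\ell-\frac1{\ell_1}<\frac{\beta-\beta'}{2m}.$$
Finitely many repetitions on shrinking cylinders reach $\ell_1=\infty$. Taking $\beta'$ close to $1/2$, one-dimensional Sobolev embedding finishes the proof. ∎

We now show that, for any given $q>2$, (7.1) and (7.2) hold under the relaxed hypothesis when $\theta$ and $\gamma$ are small enough.

**The interior estimate.** For $\bar a(t)$ and $H=\mathbb R^d$, we may differentiate the model system in every spatial direction. The energy inequality bounds all spatial derivatives in $L^\infty_tL^2_x$, so Sobolev embedding and the equation give (3.1). Lemma 3 follows as before. In the interior case of Lemma 4 we have $h=0$, and no time mollification is needed. Thus the interior cases of Lemmas 4 and 5 remain valid, and (7.1) follows.

**The boundary estimate.** Put $\kappa=1/(4q)$ and use the notation of the boundary case of §4, with $N=1$. By scaling and iteration, (7.2) follows once we find a fixed small $r$ such that
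$$[\nabla^mu]_{2,Q_r}\le r^{-\kappa}\tag{9.1}$$
for all sufficiently small $\theta$. If the model on $Q_\Lambda$ is $\bar a(x\cdot e)$, Lemma 4 bounds the left side by $C+C_r\theta^b$, which is enough.

For models $\bar a(t)$, suppose (9.1) fails along a sequence $u_i,\Omega_i,a_i,\bar a_i(t)$ with $\theta_i\to0$. Rotate so that $e=e_1$, put $H=\{x_1>0\}$, and subtract the polynomials $\pi$.

For $j<m$, the functions $1_{\Omega_i}\nabla^ju_i$ are precompact in $L^2(Q_8)$. Indeed, Lemma 1(c) at scale $\tau$ approximates them within $C\tau$ by $1_{\Omega_i}$ times a bounded family of piecewise polynomials on a fixed finite partition. Also $1_{\Omega_i}\to1_H$ in $L^2(Q_8)$.

Along a subsequence, therefore, $1_{\Omega_i}\nabla^ju_i\to1_H\nabla^jv$, strongly for $j<m$ and weakly for $j=m$. We may also assume $\bar a_i\to\bar a$ weakly-$*$. For $\varphi\in C_0^\infty(Q_8)$, the functions
$$t\longmapsto\int_{\Omega_i}\nabla^mu_i\otimes\overline{\nabla^m\varphi}\,dx$$
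converge strongly in $L^2(dt)$. To see this, insert a cutoff in $x_1$. The part near $x_1=0$ is uniformly small by Cauchy–Schwarz. In the other part, integrate by parts once and use the strong convergence of $\nabla^{m-1}u_i$.

Since $1_{\Omega_i}(a_i-\bar a_i)\to0$ in $L^2(Q_8)$, we can pass to the limit in the equation. So $v$ is a null solution for $(H,\bar a(t))$ with $\|v\|_{L^2(Q_8\cap H)}\le C$.

Lemma 7 with $s=2\nu/\kappa$ and Lemma 1(c) give a polynomial $P$ of degree $<m$ with
$$\sum_{j<m}r^{j-m}[1_H\nabla^j(v-P)]_{2,Q_{2r}}\le C_qr^{-\kappa/2}.$$
Applying (2.3) to $u_i-P$, we get $\limsup_i[\nabla^mu_i]_{2,Q_r}\le C_qr^{-\kappa/2}$. This is a contradiction if $r$ was chosen small enough in terms of $q,d,m,n,\delta$. Thus (7.2) holds, and §7 applies.

**Weights.** Let $w$ be an $A_p$ weight with respect to parabolic cylinders. There are $p_0\in(1,p)$ and $\beta\in(0,1]$, controlled by its characteristic, such that $w\in A_{p/p_0}$ and
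$$w(E)\le C(|E|/|Q|)^\beta w(Q)\quad\text{for }E\subset Q.$$
Choose $q$ with $q'<p_0$ and $p<\beta q$. In the notation of §7, Step 3, inequality (7.5) gives $|5Q^i\cap\{G>\Gamma\mu\}|\le C\Gamma^{-\sigma}|Q^i|$. Hence, with $\mathcal M$ the uncentered parabolic maximal operator,
$$w\{G>\Gamma\mu\}\le C\Gamma^{-\sigma\beta}\,w\{\mathcal M(G+F/\eta)\ge\mu\}.$$
The weighted maximal theorem yields
$$\int G^\ell w\le C\Gamma^{\ell-\sigma\beta}\int G^\ell w+C_\Gamma\int F^\ell w.$$
For bounded $w$ the left side is finite by the unweighted result, and we absorb the first term on the right. For general $w$, use the weights $\min(w,M)$, whose $A_p$ characteristics are uniformly bounded. So $\mathcal T$ is bounded on $L^p(w)$.

We finish with Rubio de Francia extrapolation in the form given in [DK3]. It states that an inequality in $L^p(\mathbb R,\omega)$, valid uniformly for $[\omega]_{A_p}\le K_1(p,s,K_0)$, implies the same inequality in $L^s(\mathbb R,w_2)$ for $[w_2]_{A_s}\le K_0$. Apply it to the functions $\|\mathcal Tf(t)\|_{L^p(w_1)}$ and $\|f(t)\|_{L^p(w_1)}$, using the weights $w=w_1(x)\omega(t)$. This gives the mixed-norm bound.

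For small $\varepsilon_0$ the same bound holds for the adjoint problem in the dual space. Existence, uniqueness, lower-order terms and the elliptic case now follow as in §7. ∎
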